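\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kr}{k\R}
\newcommand{\HZ}{H\underline{\Z}}
\newcommand{\HF}{H\underline{\F}}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\qo}{\mathbb{Q}_0}
\newcommand{\qi}{\mathbb{Q}_1}
\newcommand{\oq}{\overline{\mathbb{Q}}_1}
\newcommand{\ste}{\mathcal{A}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oN}{\overline{N}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{nota}[de]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem{corr}[de]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{pro*}{Proposition}

\title[A short computation of $\kr^{\star}(BV)$]{A short computation of the connective Real $K$-theory of elementary abelian $2$-groups}
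\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ricka's description of the connective $K$-theory with reality of an elementary abelian $2$-group. The statement has to be corrected: in particular, its splitting is linear over the Bott class but not over the Euler class of the sign representation. A change of variables in a Gysin sequence reduces the Borel theory to rank one, where there are four generators to examine, and a diagram chase recovers the genuine theory. The proof needs no equivariant Steenrod algebra, no stable module category and no spectral sequence.
\end{abstract}

\maketitle

Connective $K$-theory with reality $\kr$ is an equivariant spectrum for the group $Q$ of order two. Its underlying spectrum is $ku$ and its fixed points are $ko$, so its value on a classifying space ties together two classical computations. For an elementary abelian $2$-group $V$, the complex computation is due to Ossa \cite{Os}, with later proofs in \cite{JW,Br99,BMSS}, and the real one is due to Yu \cite{Yu}. Bruner and Greenlees \cite{BG03,BG10} developed both. Powell \cite{Po1,Po2} made them functorial and treated all the connective covers of $KO$.

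Ricka \cite{Ri} then described $\kr^{\star}(BV)$ in all $RO(Q)$-degrees. His proof, like that of \cite{Po2}, rests on the stable type of the $\ste(1)$-module $H\F^*(BV)$, for which see \cite{Br14}. It also needs the equivariant Steenrod algebra and relative homological algebra over one of its subalgebras. Our purpose is to obtain the result without these tools, and without any earlier computation of $ku^*(BV)$ or $ko^*(BV)$.

Write $\F=\Z/2$, $\alpha$ for the sign representation and $\rho=1+\alpha$. The degree $p+q\alpha$ is said to have \emph{twist} $q$. Cohomology is reduced, $Q$ acts trivially on $BV$, and $\Sigma^W$ raises degrees by $W$. The Euler class $a$ and the Bott class $v_1$ have degrees $\alpha$ and $-\rho$. We write $\Gamma_{v_1}$ for the $v_1$-power torsion of a module, $co\Gamma_{v_1}$ for the quotient by it, and $\oq$ for the first $k$-invariant of the slice tower of $\kr$. Finally, put
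\[
S=\F[a,\tau^{\pm4},y],\qquad HP^{\star}=S/(a^3,ay)\ \oplus\ \Sigma^{3-\alpha}S/(a),
\]
where $|\tau|=\alpha-1$ and $|y|=\rho$.

\begin{thm*}[Theorem \ref{thm:main}]
Let $V$ have rank $r$. There is a splitting of $\Z[v_1]$-modules
\[
\kr^{\star}(BV)\cong co\Gamma_{v_1}(\kr^{\star}(BV))\oplus F^1(V)\oplus F^2(V)\otimes_{\Z}\Lambda(v_1).
\]
As a $\Z[a,v_1]$-module, the right-hand side is the associated graded of a natural finite filtration of the left-hand side. Moreover:
\begin{enumerate}
\item $F^1(V)\cong\Img\big(\oq:\HZ^{\star}(BV)\to\HZ^{\star+2+\alpha}(BV)\big)$;
\item $F^2(V)\cong Sq^2Sq^2Sq^2F$, for $F$ a maximal free $\ste(1)$-summand of $H\F^*(BV)$;
\item the filtration $\Phi_n=v_1^n\,co\Gamma_{v_1}(\kr^{\star}(BV))$, $n\geq0$, is exhaustive and separated, and
\[
\Sigma^{n\rho}\,\Phi_n/\Phi_{n+1}\cong\bigoplus_{i=1}^r\Big((\Sigma^{i\rho}HP^{\star})_{twist\geq0}\oplus(\Sigma^{(i-1)\rho}HP^{\star})_{twist\leq-2}\Big)^{\oplus\binom ri}.
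\]
\end{enumerate}
\end{thm*}

This is the main theorem of \cite{Ri} (Theorem 8.7 there) with three corrections. They cannot be avoided, since \emph{the printed statement is false, already for $V=\Z/2$}. It asserts that the splitting is $a$-linear, it uses the mod $2$ operation $\qi$ in (1), and it has a slightly different module $HP^{\star}$ and different shifts in (3). Counterexamples are given in Subsection \ref{sub:printed}. In place of the $a$-linear splitting, Proposition \ref{pro:a} shows how to read off the products with $a$.

The main simplification is the following Real form of Ossa's splitting. Here $P=\mathbb{RP}^{\infty}$ has trivial action, and $B=S(\mathbb{C}^{\infty})/\pm1$ and $\CP$ carry complex conjugation.

\begin{pro*}[Proposition \ref{pro:ossa}]
If $Y=Z\wedge P$ for a pointed $Q$-complex $Z$, then
\[
\kr^{\star+\rho}(Y\wedge B)\cong\kr^{\star}(Y)\oplus\HZ^{\star}(Y\wedge\CP).
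\]
\end{pro*}

Section \ref{sec:rec} lists the standard facts that we use. Section \ref{sec:ossa} proves the proposition. Gysin sequences and $\CP$ are familiar from the proofs of Ossa's theorem \cite{JW,BMSS}; the step that appears to be new is a shear of $P\times\CP$, which replaces all computation. Section \ref{sec:borel} treats the Borel theory, using Powell's criterion \cite[Section 2]{Po2} in rank one. (For the $\kr$-homology of $B$, computed by a spectral sequence, see \cite{GMWY}.) Section \ref{sec:comp} passes to the genuine theory. Two ideas there come from \cite{Ri}: bounding the Bott torsion by isotropy separation and the relation $a^3v_1=0$, and finding $F^2(V)$ from a $k$-invariant of $KO$. In \cite{Ri} the Borel computation is deduced from the computation with $\HZ^{\star}(BV)$; we start from the Borel theory, and never compute the $\oq$-homology of $\HZ^{\star}(BV)$. Section \ref{sec:main} assembles the theorem.

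\tableofcontents

\section{Recollections on $K$-theory with reality}\label{sec:rec}

This section fixes notation and states the results that we quote.

\subsection{Conventions and standard facts}

\begin{nota}
For a pointed $Q$-complex $Z$, the symbol $E^{\star}(Z)$ denotes the $RO(Q)$-graded group of equivariant classes of maps, and $Z_h=Z\wedge EQ_+$. For a graded $\Z[a,v_1]$-module $M$, we write $M_q$ for the part of twist $q$, and abbreviate $\Gamma M=\Gamma_{v_1}M$ and $\oM=co\Gamma_{v_1}M$. Note that $\Gamma M\cap v_1M=v_1\Gamma M$. For a $\Z[a]$-module, the truncation to twists $\geq q$ is a submodule, and the truncation to twists $\leq q$ is a quotient. The tautological line bundle on $P$ is $L$, and $x=w_1(L)$.
\end{nota}

\noindent\textbf{(A) The Bott sequence} (\cite{Du}, \cite[Section 6]{GM}). The spectrum $\kr$ is a commutative ring with $\kr[v_1^{-1}]=K\R$, $\kr^Q=ko$ and $K\R^Q=KO$. The cofibre of $v_1$ is a ring map $c:\kr\to\HZ$. Thus there are exact sequences
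\begin{equation}\label{eq:bott}
\cdots\to\kr^{\star+\rho}(Z)\xrightarrow{v_1}\kr^{\star}(Z)\xrightarrow{c}\HZ^{\star}(Z)\xrightarrow{\delta}\kr^{\star+\rho+1}(Z)\to\cdots
\end{equation}
induced by $\kr$-module maps. By definition $\oq=c\delta$.

\smallskip\noindent\textbf{(B) Coefficients} (\cite{Du,Gr,HK}). We have $a^3v_1=0$ in $\kr^{\star}$. We have $\HZ^{\star}(EQ_+)=\Z[a,u^{\pm1}]/(2a)$ with $|u|=2\alpha-2$, and $u^2$ is the image under $c$ of a unit. The ring $\HF^{\star}$ is $\F[a,\tau]$ in twists $\geq0$, is zero in twist $-1$, and is $\tau$-power torsion in twists $\leq-2$. Also $\HF^{\star}(EQ_+)=\F[a,\tau^{\pm1}]$, and $u$ reduces to $\tau^2$. The Bockstein $\qo$ is a derivation with $\qo a=0$ and $\qo\tau=a$. (Our $\tau$ is the $\sigma^{-1}$ of \cite{HK,Ri}.)

\smallskip\noindent\textbf{(C) Orientations} (\cite{At,Ar,HK}). A Real line bundle $\xi$ on $Z$ has a class $\xi\in\kr^0(Z_+)=K\R^0(Z_+)$, a Thom isomorphism, and an Euler class $e(\xi)\in\kr^{\rho}(Z_+)$. The formal group law is multiplicative:
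\[
\xi=1+v_1e(\xi),\qquad e(\xi^{2})=e(\xi)(1+\xi).
\]
A spin bundle has a $ko$-Euler class lifting its ordinary Euler class \cite{ABS}. Applied to $4L$, this gives a class $\wp\in ko^4(P)=\kr^4(P)$ which reduces to $x^4$.

\smallskip\noindent\textbf{(D) A $k$-invariant} (\cite{St}; see also \cite{Br12}). The $k$-invariant of $KO$ which links $\pi_{-4}$ to $\pi_0$ is an integral lift of $Sq^2Sq^1Sq^2$.

\subsection{Ordinary cohomology of $BV$}

\begin{lemma}\label{lem:ord}
The groups $\HZ^{\star}(BV)$ and $\HZ^{\star}(BV_h)$ are killed by $2$, so reduction identifies each with the kernel of $\qo$ in mod $2$ cohomology. The first vanishes in twist $-1$. The map $\HZ^{\star}(BV)\to\HZ^{\star}(BV_h)$ is injective in twists $\geq-1$ and zero in twists $\leq-1$.
\end{lemma}

\begin{proof}
On spaces with trivial action, each twist of either theory is represented by an $H\Z$-module, hence by a product of Eilenberg--MacLane spectra. By the K\"unneth theorem the reduced integral homology of $BV$ is killed by $2$, and so is its reduced cohomology with any coefficients. This proves the first assertion. The others can now be checked mod $2$, where the map is $\HF^{\star}\to\F[a,\tau^{\pm1}]$ tensored with $H\F^*(BV)$. They follow from (B).
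\end{proof}

\section{A Real form of Ossa's splitting}\label{sec:ossa}

We now show that a second copy of the classifying space of $\Z/2$ contributes only a suspension and a summand killed by $v_1$. All maps of spectra in this section are maps of $\kr$-modules. We regard $L$ as a Real line bundle by complexifying it.

\begin{lemma}\label{lem:transfer}
Multiplication by $1+L$ is null on the function spectrum $F(P,\kr)$.
\end{lemma}

\begin{proof}
Let $\pi:S^{\infty}\to P$ be the double cover, with trivial $Q$-action. The transfer of a finite cover in $K$-theory is the direct image of bundles \cite{KP}, so $\pi_!(1)=1+L$. By the projection formula, multiplication by $1+L$ on $F(P_+,\kr)$ is $\pi_!\pi^*$. As $S^{\infty}$ is contractible, $\pi^*$ is null on the summand $F(P,\kr)$.
\end{proof}

Let $\lambda$ be the universal Real line bundle on $\CP$, and let $z=e(\lambda)$. The sphere bundle of $\lambda^2$ is $B=S(\mathbb{C}^{\infty})/\pm1$.

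\begin{pro}\label{pro:ossa}
If $Y=Z\wedge P$ for a pointed $Q$-complex $Z$, there is an isomorphism of $\kr^{\star}$-modules
\[
\kr^{\star+\rho}(Y\wedge B)\cong\kr^{\star}(Y)\oplus\HZ^{\star}(Y\wedge\CP).
\]
\end{pro}

\begin{proof}
Put
\[
W=F(Y\wedge\CP_+,\kr)\simeq F(Y,\kr)\vee W',\qquad W'=F(Y\wedge\CP,\kr).
\]
The Thom space of $\lambda$ is $\CP$, so $z:W\to\Sigma^{\rho}W'$ is an equivalence. Consider the cofibre sequence $B\to\CP\to Th(\lambda^2)$. By the Thom isomorphism for $\lambda^2$, the spectrum $\Sigma^{\rho}F(Y\wedge B,\kr)$ is the cofibre of $e(\lambda^2)=z(1+\lambda):W\to\Sigma^{\rho}W'$. It is therefore the cofibre of $1+\lambda:W\to W$.

Let $\varphi$ be the self-map of $P\times\CP$ over $P$ whose second component classifies $L\otimes\lambda$. Since $L^2$ is trivial, $\varphi$ is a homotopy equivalence of the pair $(P\times\CP,\,*\times\CP)$. It induces a self-equivalence of $W$ which conjugates $1+\lambda$ to $1+L\lambda$. By Lemma \ref{lem:transfer}, $L$ acts on $W$ as $-1$. Hence
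\[
1+L\lambda\ \simeq\ 1-\lambda\ =\ -v_1z
\]
as self-maps of $W$. Now $v_1z$ is the composite
\[
W\xrightarrow[\simeq]{\ z\ }\Sigma^{\rho}W'\xrightarrow{\ v_1\ }W'\hookrightarrow F(Y,\kr)\vee W',
\]
whose cofibre is $F(Y,\kr)\vee F(Y\wedge\CP,\HZ)$ by (A).
\end{proof}

\begin{corr}\label{cor:rank}
For $V$ of rank $r$, the $\Z[a,v_1]$-module $\kr^{\star}(BV_h)$ is the direct sum of
\[
\bigoplus_{i=1}^r\big(\Sigma^{(i-1)\rho}\,\kr^{\star}(P_h)\big)^{\oplus\binom ri}
\]
and a module killed by $v_1$.
\end{corr}

\begin{proof}
Stably, $BV$ is the wedge over $1\le i\le r$ of $\binom ri$ copies of $P^{\wedge i}$. The inclusion $P\to B$ is an underlying equivalence, so $P_h\simeq B_h$. For $i\geq2$, apply the proposition to $Y=(P^{\wedge(i-1)})_h$, and use induction on $i$.
\end{proof}

\section{The Borel $\kr$-cohomology of $BV$}\label{sec:borel}

By Corollary \ref{cor:rank}, only rank one remains to be computed.

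\subsection{The operation $\oq$ in rank one}

Let $C=\HZ^{\star}(P_h)$. By Lemma \ref{lem:ord}, it is the kernel of $\qo$ on $\HF^{\star}(P_h)=x\,\F[a,\tau^{\pm1},x]$. Put
\[
y=\qo(\tau x)=ax+\tau x^2,\qquad\text{so that}\qquad y^2=a^2x^2+\tau^2x^4.
\]

\begin{lemma}\label{lem:rankone}
For $\oq:C\to C$ we have
\[
\Ker\oq=S\,y\oplus S\,x^4=\Img c,\qquad\Img\oq=(a^3,ay)\,y\oplus(a)\,x^4,
\]
where $y$ and $x^4$ are linearly independent over $S$.
\end{lemma}

\begin{proof}
The ring $\F[a,\tau^{\pm1},x]$ is free over $\F[a,\tau^{\pm1},y]$ on $1,x$. Its ideal $(x)$ is therefore free over $\F[a,\tau^{\pm2},y]$ on $x,\tau x,x^2,y$. The operation $\qo$ is linear over this last ring, and sends $x$ to $x^2$ and $\tau x$ to $y$. So $C$ is free over it on $x^2,y$, and is free over $S$ on
\[
y,\quad\tau^2y,\quad\tau^2x^2,\quad x^2.
\]

The classes $a$, $\tau^{\pm4}$, $x^4$ lift to Borel $\kr$-cohomology by (B) and (C). So does $y$: it is the only nonzero element of $C$ in degree $\rho$, and $c(e(L))$ is nonzero because its underlying class is $x^2$. Thus $\oq$ commutes with multiplication by these classes, and $Sy+Sx^4\subset\Img c\subset\Ker\oq$.

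Since $v_1a^3=0$, the sequence \eqref{eq:bott} for $EQ_+$ shows that $a^3$ is $\delta$ of a multiple of $u$. Hence $\oq u=a^3$, and $\oq(\tau^2f)=a^3f$ for every $f\in\Img c$. Apply this to the identities
\[
a^2x^2=y^2+\tau^2x^4,\qquad a^2\tau^2x^2=\tau^2y^2+\tau^4x^4,
\]
and cancel $a^2$. We get $\oq(x^2)=ax^4$ and $\oq(\tau^2x^2)=ay^2$. For $f_0,\dots,f_3\in S$, therefore,
\[
\oq\big(f_0\,y+f_1\,\tau^2y+f_2\,\tau^2x^2+f_3\,x^2\big)=a(a^2f_1+yf_2)\,y+af_3\,x^4 .
\]
The expression $\tau^4x^4=y\cdot\tau^2y+a^2\cdot\tau^2x^2$ in our basis shows that $y$ and $x^4$ are independent. The image of $\oq$ can now be read off. The kernel is given by $f_3=0$ and $(f_1,f_2)=g\cdot(y,a^2)$ with $g\in S$, so it consists of the elements $f_0y+g\tau^4x^4$.
\end{proof}

\subsection{Arbitrary rank}

\begin{pro}\label{pro:borel}
Let $N=\kr^{\star}(BV_h)$, with $V$ of rank $r$. Then $v_1\Gamma N=0$, $\bigcap_nv_1^n\oN=0$, and there is an isomorphism of $\Z[a]$-modules
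\[
\oN/v_1\oN\cong\bigoplus_{i=1}^r(\Sigma^{i\rho}HP^{\star})^{\oplus\binom ri}.
\]
\end{pro}

\begin{proof}
By Corollary \ref{cor:rank} we may assume that $r=1$. An element of $\Ker v_1\cap v_1N$ has the form $\delta f$ with $\oq f=0$. By Lemma \ref{lem:rankone}, $f\in\Img c$, so $\delta f=0$. Thus $\Ker v_1^2=\Ker v_1$, and $\Gamma N=\Ker v_1=\Img\delta$. Consequently
\[
\oN/v_1\oN=N/(v_1N+\Img\delta)\cong\Img c/\Img\oq\cong\Sigma^{\rho}HP^{\star}.
\]

The space $P_h$ is the union of the complexes $Z_m=\mathbb{RP}^{2m}\wedge S(m\alpha)_+$. Filtering $S(m\alpha)$ by its free cells shows that $\kr^{p+q\alpha}(Z_m)$ is finite, and is zero when $p+q\geq3m$. By finiteness $N=\lim_m\kr^{\star}(Z_m)$, and by the vanishing $\bigcap_nv_1^nN=0$. Since $v_1$ embeds $\oN$ in $N$, we also have $\bigcap_nv_1^n\oN=0$.
\end{proof}

\section{From Borel cohomology to $\kr$-cohomology}\label{sec:comp}

From now on $M=\kr^{\star}(BV)$, $N=\kr^{\star}(BV_h)$ and $G=\kr^{\star}(BV\wedge\widetilde{EQ})$. The cofibre sequence $EQ_+\to S^0\to\widetilde{EQ}$ gives an exact sequence
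\[
\cdots\to G\to M\xrightarrow{\ j\ }N\xrightarrow{\ \partial\ }G\to\cdots
\]
whose maps preserve the twist, and a similar sequence for $\HZ$. As $a$ is invertible on $G$ and $a^3v_1=0$, we have $v_1G=0$. In particular $v_1\Ker j=0$.

\subsection{The comparison}

\begin{pro}\label{pro:comp}
\begin{enumerate}
\item For $q\geq0$, the map $j$ is injective on $M_q$, and $N_q=jM_q+\Gamma N_q$.
\item For $q\leq-1$, we have $jM_q=v_1N_{q+1}$.
\item The map $v_1:M_0\to M_{-1}$ is bijective.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Let $g\in G_q$. Since $v_1g=0$, we can write $g=\delta g'$, where $g'$ has twist $q-1\geq-1$. In that twist $j$ is injective in $\HZ$-cohomology (Lemma \ref{lem:ord}), so $g'=\partial f$ for some $f\in\HZ^{\star}(BV_h)$. Then $g=\pm\partial(\delta f)$, and $v_1\delta f=0$. Thus $\partial$ maps $\Gamma N_q$ onto $G_q$, which gives both claims.

(2) We have $\partial v_1=v_1\partial=0$, so $v_1N_{q+1}\subset jM_q$. Conversely $cj=jc$ vanishes on $M_q$ by Lemma \ref{lem:ord}, so $jM_q\subset\Ker c=v_1N_{q+1}$.

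(3) This follows from \eqref{eq:bott}, since $\HZ^{\star}(BV)$ is zero in twist $-1$.
\end{proof}

\begin{corr}\label{cor:comp}
\begin{enumerate}
\item The map $j$ embeds $\oM$ in $\oN$. The image is $\oN_q$ in twist $q\geq0$, and $v_1\oN_{q+1}$ in twist $q\leq-1$.
\item For $q\neq0$ we have $v_1\Gamma M_q=0$. For $q\neq-1$, the map $c$ is injective on $\Gamma M_q$.
\end{enumerate}
\end{corr}

\begin{proof}
The first point follows from the proposition and $v_1\Ker j=0$. For the second, let $m\in\Gamma M_q$, and recall that $\Gamma N\cap v_1N=v_1\Gamma N=0$. If $q\geq1$, then $j(v_1m)=0$, and $j$ is injective in twist $q-1$, so $v_1m=0$. If $q\leq-1$, then $jm\in\Gamma N\cap v_1N=0$, so again $v_1m=0$. Finally, the kernel of $c$ on $\Gamma M_q$ is $v_1\Gamma M_{q+1}$.
\end{proof}

\subsection{The torsion in twist zero}

\begin{lemma}\label{lem:zero}
The map $c$, followed by reduction mod $2$, identifies $\Gamma M_0$ with $Sq^2Sq^2Sq^2H\F^*(BV)$.
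\end{lemma}

\begin{proof}
By Proposition \ref{pro:comp}(3) and Corollary \ref{cor:comp}(2), $v_1$ maps $\Gamma M_0$ isomorphically to $\Gamma M_{-1}=(\Ker v_1)_{-1}=(\Img\delta)_{-1}$. So $c$ identifies $\Gamma M_0$ with the image of the operation $cv_1^{-1}\delta$, defined on the twist $-2$ part of $\HZ^{\star}(BV)$.

To recognise this operation, let $E_m=(\Sigma^{-m\rho}\kr)^Q$, which represents twist $-m$. Then $E_0=ko$, and the colimit of the $E_m$ along $v_1$ is $KO$. For $m\geq1$, the cofibre of $E_{m-1}\to E_m$ is $(\Sigma^{-m\rho}\HZ)^Q$, and its homotopy group in degree $-n$ is
\[
H\Z^{n}(S^{m\rho}/Q)=H\Z^{n-m-1}(\mathbb{RP}^{m-1}).
\]
This cofibre is contractible for $m=1$, is $\Sigma^{-4}H\Z$ for $m=2$, and has homotopy only in degrees $\leq-6$ for $m\geq3$. Hence $ko\simeq E_1\to E_2\to\Sigma^{-4}H\Z$ is the first Postnikov stage of $E_2=KO\langle-4\rangle$, and $cv_1^{-1}\delta$ is the $k$-invariant of (D).

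The integral classes of $BV$ reduce to $Sq^1H\F^*(BV)$, and the Adem relations give $Sq^2Sq^1Sq^2Sq^1=Sq^2Sq^2Sq^2$. The lemma follows.
\end{proof}

\section{The $\kr$-cohomology of elementary abelian $2$-groups}\label{sec:main}

\subsection{The main theorem}

\begin{nota}
Set $F^1(V)=\bigoplus_{q\neq0,-1}\Gamma M_q$ and $F^2(V)=\Gamma M_0$.
\end{nota}

\begin{thm}\label{thm:main}
Let $V$ have rank $r$ and let $M=\kr^{\star}(BV)$. There is a splitting of $\Z[v_1]$-modules
\[
M\cong\oM\oplus F^1(V)\oplus F^2(V)\otimes_{\Z}\Lambda(v_1).
\]
As a $\Z[a,v_1]$-module, the right-hand side is the associated graded of the filtration
\[
0\subset(\Gamma M)_{twist\geq1}\subset(\Gamma M)_{twist\geq-1}\subset\Gamma M\subset M .
\]
For these module structures there are isomorphisms:
\begin{enumerate}
\item $F^1(V)\cong\Img\big(\oq:\HZ^{\star}(BV)\to\HZ^{\star+2+\alpha}(BV)\big)$;
\item $F^2(V)\cong Sq^2Sq^2Sq^2F$, with $a$ acting trivially, where $F$ is a maximal free $\ste(1)$-summand of $H\F^*(BV)$;
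\item for $\Phi_n=v_1^n\oM$ and $n\geq0$,
\[
\Sigma^{n\rho}\,\Phi_n/\Phi_{n+1}\cong\bigoplus_{i=1}^r\Big((\Sigma^{i\rho}HP^{\star})_{twist\geq0}\oplus(\Sigma^{(i-1)\rho}HP^{\star})_{twist\leq-2}\Big)^{\oplus\binom ri}.
\]
\end{enumerate}
Moreover $\Phi_0=\oM$ and $\bigcap_n\Phi_n=0$.
\end{thm}

\begin{proof}
By Proposition \ref{pro:comp}(3) and Corollary \ref{cor:comp}(2), $v_1$ kills $F^1(V)$ and
\[
\Gamma M=F^1(V)\oplus F^2(V)\otimes\Lambda(v_1).
\]
The same results show that the displayed filtration consists of submodules. On its subquotient $F^2(V)\otimes\Lambda(v_1)$ the class $a$ acts trivially, since $a\Gamma M_0\subset\Gamma M_1$ and $v_1\Gamma M_1=0$.

\emph{The splitting.} For $q\neq-1$, the map $c$ embeds $\Gamma M_q$ in a graded $\F$-vector space. Choose a left inverse $s_q$, and define a retraction $t:M\to\Gamma M$ by
\[
t_q=s_qc\quad(q\neq-1),\qquad t_{-1}=v_1t_0v_1^{-1}.
\]
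The equation $t_qv_1=v_1t_{q+1}$ holds by definition for $q=-1$. For other $q$ both sides vanish, because $cv_1=0$ and $v_1\Gamma M_{q+1}=0$. So $t$ is $\Z[v_1]$-linear.

(1) In twists $q\neq0,-1$ we have $\Gamma M_q=(\Img\delta)_q$, which $c$ maps isomorphically to $(\Img\oq)_q$. In twists $0$ and $-1$ the image of $\oq$ is zero, since $\HZ^{\star}(BV)$ vanishes in twist $-1$.

(2) Write $H\F^*(BV)=F\oplus F'$, where $F'$ has no free summand. The algebra $\ste(1)$ is self-injective with socle spanned by $Sq^2Sq^2Sq^2$ \cite[Chapters 12 and 13]{Ma}, so this element kills $F'$. Now apply Lemma \ref{lem:zero}.

(3) As $v_1$ is injective on $\oM$, it suffices to treat $n=0$. Regard $\oM$ as a submodule of $\oN$ by Corollary \ref{cor:comp}(1). Then
\[
(\oM/v_1\oM)_q=
\begin{cases}
\oN_q/v_1\oN_{q+1}&\text{if }q\geq0,\\
0&\text{if }q=-1,\\
v_1\oN_{q+1}/v_1^2\oN_{q+2}&\text{if }q\leq-2.
\end{cases}
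\]
That is,
\[
\oM/v_1\oM\cong(\oN/v_1\oN)_{twist\geq0}\oplus\big(\Sigma^{-\rho}\,\oN/v_1\oN\big)_{twist\leq-2}.
\]
Proposition \ref{pro:borel} gives the formula, and also $\bigcap_n\Phi_n\subset\bigcap_nv_1^n\oN=0$.
\end{proof}

\subsection{Products with the Euler class}

The following supplement accounts for the products with $a$ that the associated graded forgets. Let $\beta$ be the integral Bockstein.

\begin{pro}\label{pro:a}
The $\Z[a,v_1]$-linear map $M\to\oM\oplus\HZ^{\star}(BV)$ is injective outside twist $-1$. The products which land in $M_{-1}=v_1M_0$ are determined by their images in $\oM$ and the formula
\[
c(v_1^{-1}am)=\beta Sq^2c(m)\qquad(m\in M_{-2}),
\]
where we identify $\HZ^{*-2\alpha}(BV)$ with $H\Z^{*-2}(BV)$.
\end{pro}

\begin{proof}
The first claim is Corollary \ref{cor:comp}(2). With the notation of Lemma \ref{lem:zero}, the product with $a$ fits in a cofibre sequence $\Sigma E_2\to ko\to\Sigma^{-2}ku$, whose second map is an isomorphism on $\pi_0$. The composite $\Sigma E_2\to ko\to H\Z$ is not null. Otherwise $H\Z$ would split off $\Sigma^{-2}ku$ in degree $0$, whereas the first $k$-invariant of $ku$ is nonzero. This composite lies in $[\Sigma E_2,H\Z]=[\Sigma^{-3}H\Z,H\Z]$, whose only nonzero element is $\beta Sq^2$.
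\end{proof}

\subsection{Comparison with the printed statement}\label{sub:printed}

We finish by showing that each departure from \cite[Theorem 8.7]{Ri} is forced. Take $V=\Z/2$. Since $Sq^2Sq^2$ vanishes on $H\F^*(P)$, we have $\Gamma M_0=0$.

\smallskip\noindent\emph{There is no $a$-linear splitting.} The class $a^3\wp$ is nonzero, since it reduces to $a^3x^4$. But $a^3$ kills $\oM$, because $a^3v_1=0$, and $\Gamma M$ is zero in the degree of $\wp$. So $M$ is not isomorphic to $\oM\oplus\Gamma M$ as a graded $\Z[a]$-module.

\smallskip\noindent\emph{The operation in \textup{(1)} must be the integral one.} The mod $2$ class $\qi x$, of degree $3+\alpha$, is nonzero: its underlying class is $Q_1x=x^4$. But in that degree $\Gamma M$ is $\delta H\Z^1(P)=0$. In mod $2$ terms our $F^1(V)$ is $\qi(\Ker\qo)$, which is also what appears in \cite[Proposition 8.5]{Ri}.

\smallskip\noindent\emph{The formula in \textup{(3)} must be adjusted.} In \cite{Ri} the letter $n$ denotes both the rank and the filtration index, and the shifts are printed as $\Sigma^{-i\rho}$ and $\Sigma^{-i\rho-1}$. The term $-i\rho$ has to be read as raising degrees by $i\rho$, as it does in Figure 3 there, since $M_0=ko^*(P)$ has no $v_1$-indecomposables in negative degrees. Two further changes are needed.

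First, \cite[Notation 7.6]{Ri} defines $HP^{\star}$ as $\F\{1,x^4\}\otimes\F[a,\tau^4,y]/(a^3,ay)$, while its Figure 2 has $\tau^4$ inverted and $ax^4=0$. Our $HP^{\star}$ is the module of that figure, enlarged by classes $\tau^{4k}w$ with $|w|=3-\alpha$ and $yw=x^4$. The class $w$ is necessary, because $\wp$ is nonzero in $\Phi_0/\Phi_1$ and has degree $4=\rho+|w|$.

Second, the negative twists are shifted by $-\rho$ relative to the positive ones, and not by an integer. Indeed, the twist $-2$ part of $\Phi_0/\Phi_1$ is a subquotient of $H\Z^{*-2}(P)$, so it lies in degrees $p-2\alpha$ with $p$ even. The twist $-2$ part of any integer shift of $\Sigma^{\rho}HP^{\star}$ contains classes in two adjacent degrees, coming from $\tau^{-4}a$ and $\tau^{-4}y$.

\end{document}
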